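# Global Transition between Oscillation Modes at Any Strength of the Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The López-Ruiz–Pomeau model of two symmetrically coupled self-oscillators is solved qualitatively, in the whole phase space, for weak coupling and any strength $\epsilon>0$ of the nonlinearity. Every nonzero solution tends to one of at most six periodic orbits. The two scenarios proposed for the transition between the symmetric and antisymmetric modes are proved for every $\epsilon$. The constant that fixes the width of the transition tends to $2$ as $\epsilon\to0$ and grows like $\epsilon^{2/3}$ in the relaxation limit, where the first scenario fails at couplings of order $\epsilon^{-2/3}$. For $N$ oscillators and generic weak coupling, almost every solution selects a local maximum of an explicit quartic function on the sphere.

**PACS numbers:** 05.45.-a, 05.45.Xt, 47.20.Ky

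---

When identical self-oscillators interact, symmetry says which collective modes are possible, but it does not say which one will be observed. The wake of a cylinder is an example, since its two sides can shed vortices together or in turn. López-Ruiz and Pomeau [1] modelled this choice by two van der Pol oscillators with a common damping. They found numerically, for a nonlinearity of order one, that the symmetric and antisymmetric modes exchange stability through two mixed modes, in one of two scenarios. They also derived a formal phase equation with the same bifurcations. Its coefficients were left as unevaluated integrals, so it did not decide which mode or which scenario occurs. The later account [2] restates these findings.

Related analytical work is mostly local. Coupled oscillators and broken circular symmetry have been treated near a Hopf bifurcation [3,4]. The linear stability of diffusively coupled van der Pol oscillators has been studied by series and by numerical methods [5]. The rotating and oscillating states of the $O(N)$-symmetric oscillator appear in [6]. We know of no proof of the two scenarios, and of no result on the fate of arbitrary initial conditions in this model. We give both here, for every strength of the nonlinearity, and extend them to any number of oscillators.

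Let $x\in\mathbb R^N$, $N\ge2$, let $B$ be a real symmetric matrix, and consider

$$\ddot x_i+\epsilon\Big(|x|^2-1+\gamma\sum_{j\ne i}x_j^2\Big)\dot x_i+x_i+\beta(Bx)_i=0,\qquad \epsilon>0. \tag{1}$$

The model of [1] is the case $N=2$, $B(x_1,x_2)=(x_2,x_1)$. Its pure modes are $\Theta_1$ ($x_1=x_2$) and $\Theta_2$ ($x_1=-x_2$). For $\beta=\gamma=0$, system (1) has two families of periodic solutions.

(i) The *standing waves* are $x=r(t)n$ with $|n|=1$. Here $r$ is the van der Pol cycle,
$$\ddot r+a\dot r+r=0,\qquad a=\epsilon(r^2-1).$$
Its period is $T=2\tau$, and $r(t+\tau)=-r(t)$. We take $r>0$ on $(0,\tau)$, with maximum $A$ at time $t_m$. The standing waves fill a compact manifold $\mathcal M$ of dimension $N$ in phase space.

(ii) The *rotating waves* are $x=e_1\cos t+e_2\sin t$ with $e_1,e_2$ orthonormal. They fill a compact manifold $\mathcal R$, which consists of two orbits when $N=2$.

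Let $Z$ be the phase response function of the cycle, that is, the $T$-periodic solution of

$$\ddot Z-a\dot Z+Z=0,\qquad rZ+\dot r\dot Z=1. \tag{2}$$

With $\langle\cdot\rangle$ the time average, put

$$\sigma=\langle\dot rZ\rangle,\qquad \nu=\epsilon\langle r^2\dot r\dot Z\rangle,\qquad c(\epsilon)=\frac{\nu}{2\sigma}. \tag{3}$$

The ratios $l_a/k_a$ and $s_a/k_a$ of [1] equal $\sigma$ and $-\nu/4$. Below, "almost every" refers to Lebesgue measure on initial conditions.

**Theorem 1.** *For every $\epsilon>0$, both $\sigma=T'(\epsilon)/T(\epsilon)$ and $\nu$ are positive. For the two-oscillator model there are $\delta_0(\epsilon)>0$ and a function $b(\gamma)=c(\epsilon)\gamma+O(\gamma^2)$ such that the following holds when $0<|\beta|+|\gamma|<\delta_0$.*

*Every nonzero solution converges to a periodic orbit. The periodic orbits are two unstable rotating waves, the two pure modes and, exactly when $|\beta|<|b(\gamma)|$, two mixed modes exchanged by $x_1\leftrightarrow x_2$. All are hyperbolic if $|\beta|\neq|b(\gamma)|$.*

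***Scenario I;** $\gamma<0$:*

*(I$_1$) $\beta\le-|b|$: almost every solution tends to $\Theta_2$.*

*(I$_2$) $|\beta|<|b|$: both pure modes are stable, the mixed modes are saddles, and almost every solution tends to a pure mode.*

*(I$_3$) $\beta\ge|b|$: almost every solution tends to $\Theta_1$.*

***Scenario II;** $\gamma>0$:*

*(II$_1$) $\beta\le-b$: almost every solution tends to $\Theta_2$.*

*(II$_2$) $|\beta|<b$: both mixed modes are stable, the pure modes are saddles, and almost every solution tends to a mixed mode.*

*(II$_3$) $\beta\ge b$: almost every solution tends to $\Theta_1$.*

*For $\gamma=0$, almost every solution tends to $\Theta_1$ if $\beta>0$ and to $\Theta_2$ if $\beta<0$.*

For general $N$ the selection is governed by the function

$$\Phi_{\beta,\gamma}(n)=\frac{\beta\sigma}{2}\,n\cdot Bn+\frac{\gamma\nu}{4}\sum_i n_i^4,\qquad |n|=1. \tag{4}$$

It has the form of the energy of the discrete self-trapping equation [7].

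**Theorem 2.** *Fix $\epsilon>0$, $N$ and $B$. For all but finitely many ratios $\beta_0:\gamma_0$, the critical points of $\Phi_{\beta_0,\gamma_0}$ are nondegenerate. Fix such a pair and let $(\beta,\gamma)=\delta(\beta_0,\gamma_0)$ with $\delta>0$ small enough.*

*Each pair $\pm n$ of critical points gives a hyperbolic periodic orbit of (1), within $O(\delta)$ of the standing wave $r(t)n$. Its number of unstable multipliers is the number of positive eigenvalues of the Hessian at $n$. Almost every solution converges to one of the orbits given by the local maxima.*

Let $-\alpha\approx-2.338$ be the first zero of the Airy function $\mathrm{Ai}$.

**Theorem 3.** *One has*

$$\lim_{\epsilon\to0}c(\epsilon)=2,\qquad c(\epsilon)\sim\frac{\alpha\,\epsilon^{2/3}}{3-2\ln2}\quad(\epsilon\to\infty).$$

*In the two-oscillator model with $\beta=0$ and $\gamma=\Gamma\epsilon^{-2/3}$, for fixed $\Gamma<-2/\alpha$, both pure modes are unstable for all large $\epsilon$. Hence $\delta_0$ cannot be taken independent of $\epsilon$.*

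The derivation begins with the global dynamics of the fully symmetric system. We then find the signs of $\sigma$ and $\nu$, and justify the slow dynamics proposed in [1].

**An absorbing ball.** Suppose $|\gamma|\le\frac12$ and $\|\beta B\|\le\frac12$. The diagonal damping matrix $\mathcal D(x)$ of (1) satisfies $\mathcal D\ge\epsilon(|x|^2/2-1)$ and $\|\mathcal D\|\le2\epsilon(1+|x|^2)$. Let $\theta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put

$$U=\tfrac12|\dot x|^2+\tfrac12x\cdot(1+\beta B)x+\chi(x)\cdot\dot x,\qquad \chi=-2\epsilon\,\theta(|x|/R)\,x+\frac{\eta x}{1+|x|^2}.$$

For $R$ large and $0<\eta\le\epsilon/2$, treating $|x|\le R$ and $|x|\ge R$ separately gives

$$\dot U\le-\tfrac\epsilon4(1+|x|^2)|\dot x|^2-\chi\cdot\big(\mathcal D\dot x+(1+\beta B)x\big).$$

For $|x|\le2R$ the last term is at most $C(1+|\dot x|)$. For $|x|\ge2R$ it is at most $2\epsilon\eta|x||\dot x|-\eta/4$, so that $\dot U\le4\epsilon\eta^2-\eta/4$ there. For small $\eta$, therefore, $\dot U\le-\eta/8$ outside a compact set. Since $\chi$ is bounded, $U$ is proper. All solutions thus end in a ball that does not depend on $\beta$ or $\gamma$.

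**The symmetric system.** Let $\beta=\gamma=0$, and write $\rho=|x|^2$, $p=x\cdot\dot x$, $q=|\dot x|^2$. Then

$$\dot\rho=2p,\qquad \dot p=q-\rho-\epsilon(\rho-1)p,\qquad \dot q=-2p-2\epsilon(\rho-1)q. \tag{5}$$

Introduce the angular momentum $L=|x\wedge\dot x|$ and the modified energy $H=q+\epsilon(\rho-1)p+\rho$. Differentiation gives

$$\dot L=-\epsilon(\rho-1)L,\qquad \dot H=-\epsilon(\rho-1)H+2\epsilon p^2. \tag{6}$$

Hence, wherever $L>0$,

$$\frac{d}{dt}\frac HL=\frac{2\epsilon p^2}{L}\ge0. \tag{7}$$

This identity controls the global dynamics.

Along a standing wave, $He^{\int a}$ is strictly increasing by (6), and $H=\dot r^2>0$ at $t=0$. Since $H$ is periodic, it follows that

$$\dot r^2+ar\dot r+r^2>0\quad\text{for all }t,\qquad \langle a\rangle>0. \tag{8}$$

Perturbations of $r(t)n$ orthogonal to $n$ obey
$$\mathcal Fy:=\ddot y+a\dot y+y=0,$$
and those parallel to $n$ obey
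$$\mathcal Gy:=\mathcal Fy+\dot ay=0.$$
These have the periodic solutions $r$ and $\dot r$, which give the directions tangent to $\mathcal M$. In both, the other multiplier is $e^{-T\langle a\rangle}<1$. So $\mathcal M$ is attracting and normally hyperbolic.

The manifold $\mathcal R$ is the preimage of the equilibrium $(\rho,p,q)=(1,0,1)$ of (5), and $(\rho,p,q)$ are transverse coordinates near it. The characteristic polynomial there is $\lambda^3+4\lambda+4\epsilon$. It is increasing and its roots sum to zero, so it has one negative root and two roots with positive real part. The flow on $\mathcal R$ is isometric. Thus $\mathcal R$ is normally hyperbolic, with a stable manifold of codimension two. The origin is a repeller.

Now consider the forward or backward limit set of a bounded solution. If one of its points has $L>0$, then by (7) the orbit of that point has $p\equiv0$. By (5) this forces $q=\rho=1$. Being connected, the limit set therefore lies either in $\mathcal R$ or in $\{L=0\}$.

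On $\{L=0\}$ each solution is a scalar van der Pol solution along a fixed line. The bounded entire ones are zero, the cycle, and the spirals from zero to the cycle. The forward limit set of a nonzero solution avoids the repelling origin. The backward limit set of a solution outside $\mathcal M$ avoids the attracting set $\mathcal M$. By (7), no orbit outside $\mathcal R$ tends to $\mathcal R$ in both time directions.

It follows that every bounded entire solution either lies in one of $\{0\}$, $\mathcal R$, $\mathcal M$, or runs from an earlier to a later member of this list. The three sets form a Morse decomposition of the global attractor.

Morse decompositions persist under perturbation [8]. Explicitly, as $(\beta,\gamma)\to0$, any Hausdorff limit of forward limit sets in the absorbing ball is chain transitive for the symmetric flow, and so lies in one of the three sets. Consequently, *for small $\beta,\gamma$, every nonzero solution eventually stays in a prescribed neighbourhood of $\mathcal R$ or of $\mathcal M$.*

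We also use the persistence theorem for compact normally hyperbolic manifolds [9,10], in the case where the unperturbed flow on the manifold has no exponential expansion or contraction. For each finite $k$ and small parameters, there is then a locally unique nearby invariant manifold, of class $C^k$ jointly with the parameters. Every solution that stays near it lies on its local stable manifold and approaches one solution on it.

The solutions that stay near $\mathcal R$ therefore form a null set. For $N=2$ they converge to one of two hyperbolic unstable periodic orbits. Every other nonzero solution approaches a solution on the perturbed manifold $\mathcal M_{\beta,\gamma}$.

**The two coefficients.** If $Z$ solves the differential equation in (2), then for any function $y$

$$\frac d{dt}\big(Zy+\dot Z\dot y\big)=\dot Z\,\mathcal Fy. \tag{9}$$

So $(Z,\dot Z)$ solves the adjoint system of $\mathcal F$. The multiplier $1$ is simple, so (2) has exactly one periodic solution, and $Z(t+\tau)=-Z(t)$.

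Integration by parts gives $\langle Z\,\mathcal Gy\rangle=0$ for every $T$-periodic $y$. Taking $y=r$, for which $\mathcal Gr=2\epsilon r^2\dot r$, we obtain

$$\langle r^2\dot rZ\rangle=0,\qquad\text{equivalently}\qquad\langle r^3\dot Z\rangle=0. \tag{10}$$

Next, $\partial_\epsilon r=y-(T'/T)\,t\dot r$ with $y$ periodic, and $\mathcal G\partial_\epsilon r=(1-r^2)\dot r$. Also $\mathcal G(t\dot r)=\ddot r-r$, and $\langle Z(\ddot r-r)\rangle=-1$ by (2). Averaging against $Z$ and using (10) gives $T'/T=\sigma$.

By (2), $\dot Z(0)>0>\dot Z(\tau)$. At any zero of $\dot Z$ in $(0,\tau)$ one has $\ddot Z=-Z=-1/r<0$. Hence $\dot Z$ has exactly one zero $t_*$ in $(0,\tau)$, where it passes from positive to negative.

The function $m=\dot r/r$ is strictly decreasing on $(0,\tau)$, because $\dot m=-(\dot r^2+ar\dot r+r^2)/r^2<0$ by (8). Using (10),

$$\tau\nu=\epsilon\int_0^\tau r^3\,\big[m(t)-m(t_*)\big]\,\dot Z\,dt>0.$$

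The inequality $\sigma>0$ concerns a single oscillator and is only a tool here, but we include a proof. It uses the classical device of Liénard theory of comparing two arcs at equal displacement.

Since $m$ decreases, each $\xi\in(0,A)$ is attained by $r$ at exactly two times $t_+<t_m<t_-$ in $(0,\tau)$. Put $V_\pm(\xi)=|\dot r(t_\pm)|$ and $Z_\pm(\xi)=Z(t_\pm)$. Then

$$\frac{d}{d\xi}(V_+^2-V_-^2)=2\epsilon(1-\xi^2)(V_++V_-),\qquad \frac{dZ_\pm}{d\xi}=\frac{1-\xi Z_\pm}{V_\pm^2}.$$

The difference $V_+^2-V_-^2$ vanishes at $0$ and at $A$, and it first increases and then decreases. So $V_+>V_-$ on $(0,A)$.

Let $d=Z_+-Z_-$. At a zero of $d$, the quantity $\dot r\dot Z=1-\xi Z$ takes the same value $g$ at $t_+$ and $t_-$. If $g\le0$, then $\dot Z(t_+)\le0\le\dot Z(t_-)$, which contradicts the sign pattern of $\dot Z$. Hence $g>0$, and $d'=g(V_+^{-2}-V_-^{-2})<0$ at every zero.

By (10), $\int_0^A\xi^2d\,d\xi=0$. So $d$ has exactly one zero $\xi_0$, where it passes from positive to negative, and

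$$\tau\sigma=\int_0^Ad\,d\xi=\int_0^A\big(1-\xi^2/\xi_0^2\big)\,d\;d\xi>0.$$

**The slow dynamics.** In this paragraph $\delta=|\beta|+|\gamma|$. The set $\{p=0,\ |x|>1\}$ is a global cross-section of $\mathcal M_{\beta,\gamma}$, parametrized by $n=x/|x|$. On it, $|x|=A+O(\delta)$, and $\dot x$ is a function of $n$ of size $O(\delta)$ in $C^1$. The return time is $\tau+O(\delta)$.

Let $P$ be the return map followed by the symmetry $(x,\dot x)\to(-x,-\dot x)$. It is the identity of the sphere when $\delta=0$. A pair $\pm n$ of fixed points of $P$ corresponds to one periodic orbit.

Start at time $t_m$ from the point $n$ of the section. Let $\Pi$ be the projection orthogonal to $n$, and put $y=\Pi x$. Over one return, $x=rn+O(\delta)$ in $C^1$. Thus (1) gives

$$\mathcal Fy=-\beta r\,\Pi Bn+\epsilon\gamma r^2\dot r\,\Pi n^3+O(\delta^2),\qquad n^3=(n_i^3)_i.$$

The boundary values are $y(t_m)=0$ and

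$$y(t_m+\tau)=-A\,\big(P(n)-n\big)+O(\delta^2),\qquad \dot y(t_m+\tau)=-\dot y(t_m)+O(\delta^2).$$

The last relation holds because both endpoints lie on $\mathcal M_{\beta,\gamma}$ and $P(n)-n=O(\delta)$. Integrate (9) over this interval, using $Z(t_m)=1/A$ and the antiperiodicity of $Z$. The velocity terms cancel, leaving

$$P(n)=n+\tau\,\nabla\Phi_{\beta,\gamma}(n)+O(\delta^2). \tag{11}$$

Here $\nabla$ is the gradient on the sphere. Since $P$ is $C^k$ jointly in $(n,\beta,\gamma)$, the remainder is $O(\delta^2)$ in $C^{k-2}$. We fix $k$ large.

**Proof of Theorem 1.** Write $n=(\cos\phi,\sin\phi)$ and $P(\phi)=\phi+\Delta(\phi;\beta,\gamma)$. By local uniqueness, $\mathcal M_{\beta,\gamma}$ inherits the symmetries $x\to-x$, $x_1\leftrightarrow x_2$ and $(x_2,\beta)\to(-x_2,-\beta)$.

The first two make $\Delta$ periodic with period $\pi$ and odd about $\phi=\pm\pi/4$. So $\Delta/\cos2\phi$ is even about these points. An even $C^{2j}$ function is a $C^j$ function of the square of its argument [11]. Together with (11), this gives

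$$\Delta=\cos2\phi\;G(\sin2\phi;\beta,\gamma),\qquad G(w;\beta,\gamma)=\tau\sigma\,(\beta-c\gamma w)+O(\delta^2), \tag{12}$$

where $G$ is $C^3$ and the remainder estimate holds in $C^1$ for $w\in[-1,1]$. The third symmetry gives $G(-w;-\beta,\gamma)=-G(w;\beta,\gamma)$.

Since $\partial_\beta G>0$, the equation $G(1;\beta,\gamma)=0$ defines $\beta=b(\gamma)=c\gamma+O(\gamma^2)$. Then $G(1)$ has the sign of $\beta-b$, and $G(-1)$ has the sign of $\beta+b$. The pure modes are the fixed points $\phi=\pm\pi/4$, with

$$P'(\pi/4)=1-2G(1),\qquad P'(-\pi/4)=1+2G(-1).$$

If $|\beta|\ge2c|\gamma|$, then $G$ has the sign of $\beta$ on all of $[-1,1]$. Otherwise $\partial_wG=-\tau\sigma c\gamma+O(\gamma^2)$, and $G$ is strictly monotone in $w$. Hence $G$ has a zero in $(-1,1)$ exactly when $|\beta|<|b|$, and this zero is unique and simple. It gives two fixed points modulo $\pi$, the mixed modes. At these points $P'-1=2\cos^22\phi\;\partial_wG$, which has the sign of $-\gamma$. If $|\beta|\ge|b|$, then $G$ has the sign of $\beta$ on $(-1,1)$.

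The map $P$ is an orientation-preserving circle diffeomorphism with finitely many fixed points. Every orbit therefore converges to a fixed point, moving in the direction given by the sign of $\Delta$. A repelling fixed point attracts only itself, so the corresponding periodic orbit attracts only a null set in phase space. Together with the global description above, this proves all the statements. ∎

The mixed modes branch off subcritically in Scenario I and supercritically in Scenario II.

**Proof of Theorem 2.** Extend $\Phi$ to the homogeneous quartic
$$\Psi=\tfrac12\beta\sigma(n\cdot Bn)(n\cdot n)+\tfrac14\gamma\nu\sum_i n_i^4.$$
Critical points on the sphere are real solutions of $n\wedge\nabla\Psi=0$, that is, eigenvectors of a symmetric tensor [12]. A degenerate critical point is a non-simple solution in $\mathbb{CP}^{N-1}$.

By elimination of the projective variable, the complex values of $\beta/\gamma$ admitting a non-simple solution form an algebraic subset of $\mathbb C$. At $\beta=0$ the equations in the chart $n_j=1$ read $n_i^3=n_i$, and all their solutions are simple. That subset is therefore finite.

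Now fix a nondegenerate $\Phi_0=\Phi_{\beta_0,\gamma_0}$. By (11), $P(n)=\exp_n(\delta\tau Y_\delta(n))$, where $Y_\delta=\nabla\Phi_0+O(\delta)$ in $C^1$. The fixed points of $P$ are thus the continuations of the critical points of $\Phi_0$. At each of them, $DP=1+\delta\tau\,\mathrm{Hess}\,\Phi_0+O(\delta^2)$. This gives the periodic orbits and their indices.

To prove convergence, choose a diffeomorphism $h_\delta$ of the sphere, $O(\delta)$-close to the identity in $C^2$, that sends the fixed points to the corresponding critical points. Put $\Phi_\delta=\Phi_0\circ h_\delta$. The fields $Y_\delta$ and $\nabla\Phi_\delta$ are $O(\delta)$-close in $C^1$ and have the same nondegenerate zeros. Hence $|Y_\delta-\nabla\Phi_\delta|\le C\delta|\nabla\Phi_\delta|$, and

$$\Phi_\delta(P(n))-\Phi_\delta(n)\ge\tfrac12\delta\tau\,|\nabla\Phi_\delta(n)|^2.$$

Every orbit of $P$ therefore converges to a fixed point. The stable manifolds of the unstable periodic orbits are null sets, as is the set of solutions that stay near $\mathcal R$. ∎

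Theorem 2 shows that the smooth passage of Scenario II does not extend to larger all-to-all networks. Take $B_{ij}=1$ for $i\ne j$, $B_{ii}=0$ and $\beta,\gamma>0$. Let $n_0=N^{-1/2}(1,\dots,1)$ be the in-phase direction, and let $e\perp n_0$ be a unit vector. Then

$$\frac{\Phi(n_0\cos\vartheta+e\sin\vartheta)-\Phi(n_0)}{\sigma}=\Big(\frac{2c\gamma}N-\frac{\beta N}2\Big)\vartheta^2+\frac{2c\gamma}{\sqrt N}\Big(\sum_ie_i^3\Big)\vartheta^3+O(\vartheta^4).$$

At weak coupling the in-phase mode is thus stable for $\beta/\gamma>4c/N^2$. For $N\ge3$ the cubic term does not vanish identically. So $n_0$ is not a global maximum at this threshold, nor on an interval of ratios above it. For all but finitely many ratios in that interval, the in-phase mode coexists with another stable mode, even though $\gamma>0$.

**Proof of Theorem 3.** As $\epsilon\to0$, the convergent Poincaré–Lindstedt expansion gives $r\to2\sin t$ and $T=2\pi(1+\epsilon^2/16+O(\epsilon^4))$. Hence $\sigma\sim\epsilon/8$.

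Divide $Z$ by its $C^1$ norm. Every subsequential limit is then a nonzero combination of $\sin t$ and $\cos t$, and (10) excludes $\cos t$. The normalization in (2) gives $Z\to\frac12\sin t$. Therefore $\nu\sim\epsilon/2$ and $c\to2$.

For $\epsilon\to\infty$ we use the following classical description of the cycle [13,14,15].

(a) One has $A\to2$ and $t_m\to0$. On the arc where $r$ decreases from $A$ to $-A$, locally uniformly in $r$,
$$\epsilon\dot r\to-\frac r{r^2-1}\quad(1<r<2),\qquad \frac{\dot r}{\epsilon}\to-\frac{(r-1)^2(r+2)}3\quad(-2<r<1).$$

(b) There is a time $t_f$ with $\epsilon^{1/3}(\tau-t_f)\to\alpha$ such that, locally in $C^1$ for $s<\alpha$,
$$\epsilon^{2/3}\big(r(t_f+\epsilon^{-1/3}s)-1\big)\to X(s)=-\frac{\mathrm{Ai}'(-s)}{\mathrm{Ai}(-s)}.$$

Put $J(s)=\mathrm{Ai}'(-s)^2+s\,\mathrm{Ai}(-s)^2$. Airy's equation gives

$$J'=\mathrm{Ai}(-s)^2,\qquad J''=2XJ',\qquad X'=-\frac J{J'},\qquad \int_{-\infty}^\alpha J\,ds=\tfrac23\alpha J(\alpha). \tag{13}$$

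The last formula follows from the primitive $\frac23sJ-\frac13\mathrm{Ai}(-s)\mathrm{Ai}'(-s)$.

Consider the linear equation

$$\ddot v+a\dot v+(\lambda+\kappa\dot a)v=0,\qquad\kappa=K\epsilon^{-2/3}, \tag{14}$$

and let $\mathsf M$ be minus its evolution matrix from $t_m$ to $t_m+\tau$. We claim that, locally uniformly for $(\lambda,K)\in\mathbb C^2$,

$$\operatorname{tr}\mathsf M\to2^{-\lambda}\,(3\lambda-1-4\alpha K). \tag{15}$$

Fix $s_1<0<s_0<\alpha$ and a small $\eta>0$. Let $t_j=t_f+\epsilon^{-1/3}s_j$ for $j=0,1$, and let $t_2$ be the next time at which $r=-2+\eta$. We let $\epsilon\to\infty$ first, and afterwards $s_1\to-\infty$, $s_0\to\alpha$ and $\eta\to0$. Constants $C$ do not depend on these choices. Take initial data with $|v|+|\dot v|/\epsilon\le1$, and follow the solution through four stages.

*Slow drift, $[t_m,t_1]$.* Here $a$ decreases to $a_1\sim2\epsilon^{1/3}X_1$, where $X_1=X(s_1)$ is large. The speed $V=|\dot r|$ obeys $\dot V=r-aV$ and starts at zero, so $V\le A/a$. Also $\frac d{dt}(r+\dot r/a)\le-1/a$, so $\int dt/a\le C$.

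The variable $\zeta=\dot v+\lambda v/a$ satisfies

$$\dot\zeta=-\Big(a-\frac\lambda a\Big)\zeta-\Big(\kappa\dot a+\frac{\lambda^2+\lambda\dot a}{a^2}\Big)v.$$

The coefficient of $v$ has $L^1$ norm $O(\epsilon^{1/3})$. Moreover $a\ge a_1$ throughout, and $a\ge\epsilon$ during the first unit of time. Hence

$$\int|\zeta|\,dt\le C\,|\zeta(t_m)|/\epsilon+C\sup|v|/X_1.$$

Since $\dot v=-\lambda v/a+\zeta$, it follows that $|v|\le C$. For the data $(v,\dot v)=(1,0)$ we get
$$v(t_1)=\exp\Big(-\lambda\int dt/a\Big)+O(1/X_1).$$
The same estimate applied to $v=r/A$ shows that $\int dt/a=\ln2+O(1/X_1)$. So for these data $v_1:=v(t_1)=2^{-\lambda}+O(1/X_1)$.

Finally $|\kappa\dot a|\le C$ on this stage. Thus (14) gives $|\dot v(t_1)|\le C/a_1$ for all the data considered.

*Fold, $[t_1,t_0]$.* With $z=\epsilon^{1/3}\dot v$, fact (b) turns (14), in the limit, into
$$v_s=0,\qquad z_s=-2Xz-(\lambda+2KX')v.$$
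By (13), this gives $(zJ')_s=-(\lambda J'-2KJ)v_1$. The ratio $u=\dot v/\dot r$ tends to $z/X'=-zJ'/J$. The initial value $z(s_1)$ is bounded and $J'(s_1)\to0$. In the stated order of limits, therefore,

$$u(t_0)\to v_1\big(\lambda-\tfrac43\alpha K\big).$$

*Jump, $[t_0,t_2]$.* Here
$$\frac{dv}{dr}=u,\qquad \dot u=\frac{ru-\lambda v}{\dot r}-2\epsilon\kappa rv.$$
The speed $|\dot r|$ increases while $0\le r\le1$, because $\ddot r=-a\dot r-r<0$ there. With (a) and (b), this gives $|\dot r|\ge\epsilon^{-1/3}$ throughout the stage, if $s_0$ is close to $\alpha$.

Thus $|\dot u|\le C\epsilon^{1/3}(|u|+|v|)$, during a time $(\alpha-s_0+o(1))\epsilon^{-1/3}$. So $u$ changes by $O(\alpha-s_0)$, and $v(t_2)\to v_1-3u(t_0)$.

*Landing, $[t_2,t_m+\tau]$.* Here $a\ge\epsilon$, $|\dot v(t_2)|\le C\eta\epsilon$ and $\int|\lambda+\kappa\dot a|\,dt=O(\epsilon^{1/3})$. Both the change of $v$ and the final value of $\dot v/\epsilon$ are therefore $O(\eta)+o(1)$.

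In the coordinates $(v,\dot v/\epsilon)$, the second row of $\mathsf M$ thus tends to zero. Its first diagonal entry tends to $-2^{-\lambda}(1-3\lambda+4\alpha K)$. This proves (15).

The determinant of $\mathsf M$ is $e^{-\tau\langle a\rangle}$. It does not depend on $\lambda$ or $K$, and it tends to zero by (a) and (b). At $(\lambda,\kappa)=(1,0)$ the matrix has the simple eigenvalue $\mu=1$, and (9) gives

$$\partial_\lambda\mu=\tau\sigma,\qquad\partial_\kappa\mu=-2\tau\nu.$$

The trace equals $\mu+\det\mathsf M/\mu$. It is entire in $(\lambda,K)$, so the limit (15) may be differentiated. Hence

$$\tau\sigma\to\tfrac32-\ln2,\qquad \tau\nu\sim\alpha\,\epsilon^{2/3},$$

which gives the asymptotics of $c$.

Finally, at $\beta=0$ the mode $\Theta_1$ is $x_1=x_2=r/\sqrt{2+\gamma}$. Its antisymmetric perturbations obey (14) with $\lambda=1$ and $\kappa=-\gamma/(2+\gamma)$. For $\gamma=\Gamma\epsilon^{-2/3}$, (15) shows that an eigenvalue of $\mathsf M$ tends to $1+\alpha\Gamma$. This is less than $-1$ when $\Gamma<-2/\alpha$. The symmetry $x_2\to-x_2$ gives the same conclusion for $\Theta_2$. ∎

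We have shown that the two scenarios of López-Ruiz and Pomeau describe the complete long-time behaviour of their model at weak coupling, however strong the nonlinearity. Two positive constants of a single van der Pol cycle decide the outcome, and the same constants select the modes of a network of any size. The admissible size of the coupling is not given explicitly, and it necessarily shrinks in the relaxation limit. For $N\ge3$ we have not classified the null set of solutions that stay near the rotating waves. If the model applies to a wake, the sign of $\gamma$ decides whether the two vortex streets exchange with hysteresis or through stable asymmetric shedding, and the transition occupies a range of $\beta$ of width $2c(\epsilon)|\gamma|+O(\gamma^2)$.
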